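\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nik}{\mathrm{Nik}}
\newcommand{\Enr}{\mathrm{Enr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\numberwithin{table}{section}

\begin{document}

\title[Minimal Forms of K3-Fibred Threefolds]{Minimal Forms of Threefolds Fibred by Lattice Polarized K3 Surfaces}
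\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kooistra and Thompson proved that a threefold fibred non-isotrivially by K3 surfaces polarized by a certain lattice of rank $19$ has a minimal form, that is, a terminal birational model whose canonical sheaf is trivial near every fibre. We prove this for projective threefolds with any polarizing lattice of rank at least $13$, isotrivial or not, and give counterexamples in every smaller rank. The obstruction comes from multiple fibres, which we classify for all projective K3 fibrations: there are exactly thirteen numerical types. Finally, for lattices with cyclic or $2$-elementary discriminant group, we show that minimal forms always exist if and only if the lattice cannot be fixed by a Nikulin involution.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks when a threefold fibred by K3 surfaces over a curve has a \emph{minimal form}: a birational model with terminal singularities whose canonical sheaf is trivial in a neighbourhood of each fibre. By the theorem of Kulikov, Persson, and Pinkham \cite{Kul,PP}, the canonical sheaf can be made trivial near a fibre after a base change. We are interested in what can be done without changing the base.

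Kooistra and Thompson \cite[Theorem 5.2]{KT} showed that minimal forms exist, and are unique in codimension $1$, for non-isotrivial fibrations by mirror sextic double planes. These are the K3 surfaces polarized by the rank $19$ lattice
\[M_1:=H\oplus E_8\oplus E_8\oplus A_1.\]
Their proof resolves an explicit Weierstrass equation one fibre type at a time. Explicit resolutions are also available for some other lattices of rank $19$, by Doran, Harder, Novoseltsev, and Thompson \cite{DHNT}, and for certain Kummer fibrations, by Burek and Cynk \cite{BC}.
\medskip

Our main result, Theorem \ref{thm:main}, extends the existence and uniqueness statements of \cite[Theorem 5.2]{KT} to projective threefolds with \emph{any} polarizing lattice $L$ of rank at least $13$, and removes the non-isotriviality assumption. The same conclusion holds in lower rank if the rank of $L$ exceeds the length of its discriminant group by at least $7$. Both bounds are optimal. The proof uses no equations for the fibres, and so does not list their components as \cite{KT} does for $M_1$.

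The second result, Theorem \ref{thm:multiple}, needs no assumption on the polarization. It determines the possible multiplicities, baskets of singularities, and contributions to the canonical divisor of the multiple fibres in a relatively minimal K3 fibration. There are thirteen types (Table \ref{tab:multiple}), all of which occur, and twelve of them obstruct the existence of a minimal form.

Lastly, we consider individual lattices of small rank. Proposition \ref{prop:counter} produces a fibration without a minimal form whenever $L$ is fixed by a symplectic automorphism of prime order. Theorem \ref{thm:criterion} proves the converse when the discriminant group is cyclic or $2$-elementary, and shows that every lattice of rank at most $5$ admits a counterexample. We have not been able to prove the converse for all lattices of ranks $6$ to $12$; see Remark \ref{rem:open}.

Several ingredients come from earlier work. Crauder and Morrison \cite{CM} used terminal minimal models to study the canonical divisor of a non-semistable degeneration, and classified the degenerations without triple points. Our use of Reid's Riemann--Roch formula follows the method of Mori and Prokhorov \cite{MP} for multiple fibres of del Pezzo fibrations; Chen \cite{Chen} has applied the same formula to plurigenera of K3 fibrations. Five of our baskets appear in Kawakita's work on canonical singularities \cite{Kwk}. The other seven are those of Nikulin's symplectic automorphisms \cite{NikAut}, and we find them by Mukai's fixed point count \cite{Muk}. The main new step is to restrict the polarizing lattice, by combining Riemann--Roch modulo a prime with a bound on the trace of the monodromy.

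\subsection{Structure of the paper}

Section \ref{sec:background} fixes definitions and introduces the canonical defect of a fibre, which measures the failure of a minimal form to exist. Section \ref{sec:multiple} classifies multiple fibres. In Section \ref{sec:minimal} we use this classification to prove the main theorem. Section \ref{sec:sharp} contains the counterexamples and the criterion in terms of Nikulin involutions. The results that we need on terminal singularities and on monodromy are stated in Appendix \ref{appendix}.

\section{Background}\label{sec:background}

We work over $\bC$. Root lattices are negative definite, $H$ is the hyperbolic plane, and $\Lambda:=H^{\oplus3}\oplus E_8^{\oplus2}$. Throughout, $L$ is a lattice of signature $(1,\rho-1)$ that embeds primitively into $\Lambda$. Its \emph{length} $\ell(L)$ is the minimal number of generators of $L^*/L$. For each prime $p$, the bilinear form on $L/pL$ has rank at least $\rho-\ell(L)$.

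\begin{definition}
A \emph{K3-fibred threefold} is a morphism $\pi\colon\calX\to B$ from a projective threefold with terminal singularities onto a smooth curve, whose general fibre is a K3 surface. It is \emph{fibred by $L$-polarized K3 surfaces} if the N\'eron--Severi lattice of a very general fibre is isometric to $L$ and monodromy acts trivially on it. It is in \emph{minimal form} if $\omega_{\calX}$ is trivial near every fibre.
\end{definition}

These are the definitions of \cite{KT} in the projective setting (non-compact bases are also allowed there). We write $X_P:=\pi^*P$ and denote a general fibre by $F$. As $\bC(B)$ has trivial Brauer group, every class in $L$ is the restriction of a Weil divisor on $\calX$. Being fibred by $L$-polarized K3 surfaces is preserved by base change followed by resolution.

By the minimal model program \cite{KM}, $\calX$ is birational over $B$ to a \emph{relative minimal model}: a $\bQ$-factorial K3-fibred threefold whose canonical divisor is nef over $B$.

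\subsection{The canonical defect}

Fix $P\in B$, a local coordinate $t$ at $P$, and a local generator $\Omega$ of the line bundle $\pi_*\omega_{\calX}$. This line bundle is a birational invariant, and hence so is the following number.

\begin{definition}
The \emph{canonical defect} at $P$ is $\eps_P:=\inf_E \ord_E(\Omega)/\ord_E(t)$, where $E$ runs over the prime divisors above $P$ on all birational models of $\calX$.
\end{definition}

The next lemma is standard; compare \cite{CM}.

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item If, on a model that is terminal near $X_P$, some meromorphic $3$-form has divisor $cX_P$ near $X_P$ with $c\in\bQ$, then $\eps_P=c-\lfloor c\rfloor$.
\item On a relative minimal model, $K_{\calX}=\pi^*(M+\sum_P\eps_PP)$, where $\calO_B(M)=\pi_*\omega_{\calX}$.
\item A minimal form exists if and only if $\eps_P=0$ for all $P$. In this case every relative minimal model is in minimal form, and any two minimal forms are isomorphic in codimension $1$.
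\end{enumerate}
\end{lemma}
\begin{proof}
For (1), divide the form by $t^{\lfloor c\rfloor}$. We may then assume that $0\le c<1$, so that the form generates $\pi_*\omega_{\calX}$. Now $\ord_E(\Omega)-c\ord_E(t)$ is the discrepancy of $E$. It is non-negative, and vanishes exactly when $E$ is a component of $X_P$.

On a relative minimal model the divisor of $\Omega$ is vertical and relatively nef. By Zariski's lemma it is a rational multiple of $X_P$, so (2) follows from (1).

Parts (1) and (2) give all of (3) except uniqueness. The horizontal prime divisors on a minimal form are determined by the generic fibre. The prime divisors above $P$ are exactly those with $\ord_E(\Omega)=0$, by the proof of (1). So all minimal forms have the same prime divisors.
\end{proof}

\section{Multiple fibres}\label{sec:multiple}

In this section $\pi\colon\calX\to B$ is any relative minimal model. The \emph{multiplicity} $m$ of $X_P$ is the greatest common divisor of the multiplicities of its components. The \emph{basket} of $X_P$ is the union of the baskets of the singular points of $\calX$ that lie on it (see Theorem \ref{thm:terminal}). Its members $Q$ have types $\frac1{r_Q}(1,-1,b_Q)$.

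\begin{theorem}\label{thm:multiple}
If $m=1$, then $\eps_P=0$ and $\calX$ is Gorenstein along $X_P$. If $m>1$, then $X_P$ has one of the types in Table \ref{tab:multiple}. All thirteen types occur, and the multiplicities of multiple fibres are exactly $2,3,4,5,6,7,8,10$, and $12$.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
Type & $m$ & $\eps_P$ & Indices $r_Q$ & Type & $m$ & $\eps_P$ & Indices $r_Q$\\
\hline
$\Nik_2$ & $2$ & $1/2$ & $2,2,2,2,2,2,2,2$ & $\Enr_1$ & $2$ & $0$ & none\\
$\Nik_3$ & $3$ & $2/3$ & $3,3,3,3,3,3$ & $\Enr_2$ & $4$ & $1/4$ & $2,2,2,2$\\
$\Nik_4$ & $4$ & $3/4$ & $2,2,4,4,4,4$ & $\Enr_3$ & $3$ or $6$ & $1/3$ & $3,3,3$\\
$\Nik_5$ & $5$ & $4/5$ & $5,5,5,5$ & $\Enr_4$ & $8$ & $3/8$ & $2,4,4$\\
$\Nik_6$ & $6$ & $5/6$ & $2,2,3,3,6,6$ & $\Enr_5$ & $5$ or $10$ & $2/5$ & $5,5$\\
$\Nik_7$ & $7$ & $6/7$ & $7,7,7$ & $\Enr_6$ & $12$ & $5/12$ & $2,3,6$\\
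$\Nik_8$ & $8$ & $7/8$ & $2,4,8,8$ & & & &\\
\hline
\end{tabular}
\medskip
\caption{Multiple fibres of K3 fibrations}
\label{tab:multiple}
\end{table}

The proof occupies the rest of this section. Write $\eps=\eps_P$, $X_P=mD$, and $a=m\eps$. Since $\eps X_P$ is an integral divisor, $a$ is an integer with $0\le a<m$. Near $X_P$ we have $K_{\calX}\sim aD$. For a Weil divisor $A$ we abbreviate $\chi(\calO_{\calX}(A))$ to $\chi(A)$.

\subsection{Riemann--Roch near a fibre}

\begin{lemma}\label{lem:chi}
For all $i\in\bZ$ we have $\chi(iD)-\chi(0)=\lfloor i/m\rfloor-\lfloor (a-i)/m\rfloor$.
\end{lemma}
\begin{proof}
Near $X_P$, the normalization of the base change $t=z^m$ is \'etale over $\calX$ in codimension $1$. It is therefore terminal, with trivial canonical sheaf, and each $\calO_{\calX}(iD)$ is a direct summand of its structure sheaf. So these sheaves are Cohen--Macaulay. Higher direct images of the canonical sheaf of a terminal variety are torsion-free \cite[Theorem 2.1]{Kol}. Applying this over every point of $B$, we see that the sheaves $R^j\pi_*\calO_{\calX}(iD)$ are locally free. In particular the one with $j=1$ vanishes, and duality gives
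\[R^2\pi_*\calO_{\calX}(iD)\cong\big(\pi_*\calO_{\calX}(K_{\calX}-iD)\big)^{\vee}\otimes\omega_B.\]
The lemma follows, since $\pi_*\calO_{\calX}(iD)=\calO_B(\lfloor i/m\rfloor P)$ and $\pi_*\calO_{\calX}(K_{\calX}-iD)=\calO_B(M+\lfloor(a-i)/m\rfloor P)$.
\end{proof}

We use the local classes $\alpha_Q(A)$ and the functions $\beta_Q$ of Theorem \ref{thm:RR}. From now on, sums over $Q$ run over the basket of $X_P$.

\begin{proposition}\label{prop:RR}
We have
\begin{equation}\label{eq:24}\sum_Q\Big(r_Q-\frac1{r_Q}\Big)=24\eps\end{equation}
and, for every Weil divisor $A$ on $\calX$,
\begin{equation}\label{eq:key}\chi(A+aD)-\chi(A)=\frac{\eps}{2}\,A^2\cdot F+\sum_Q\beta_Q(\alpha_Q(A)).\end{equation}
If $j\in\bZ$ and $j\eps\notin\bZ$, then $\beta(j):=\sum_Q\beta_Q(j)$ is the number of integers in the closed interval $[(j-1)\eps,(j+1)\eps]$.
\end{proposition}
\begin{proof}
Both $aD\equiv\eps F$ and $K_{\calX}$ are numerically proportional to $F$, and $c_2\cdot F=24$. Adding $aD$ raises $\alpha_Q$ by $1$ along $X_P$ and does not change it elsewhere. So Theorem \ref{thm:RR} gives \eqref{eq:key} with the additional term $2\eps-\frac1{12}\sum_Q(r_Q-1/r_Q)$ on the right. Taking $A=0$ and using Lemma \ref{lem:chi} shows that this term vanishes. Taking $A=jaD$ then gives
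\[\beta(j)=\lfloor(j+1)\eps\rfloor-\lfloor j\eps\rfloor+\lceil j\eps\rceil-\lceil(j-1)\eps\rceil,\]
which proves the last statement.
\end{proof}

By \eqref{eq:24}, the basket is empty if and only if $\eps=0$, and this holds when $m=1$. In the next two subsections we assume that $\eps>0$ and let $I$ be its denominator. As $IK_{\calX}$ is trivial near $X_P$, each $r_Q$ divides $I$.

\subsection{Fibres with $\eps\neq1-1/I$}

Choose $j$ with $j\eps\equiv1/I\pmod\bZ$. Then $j$ is coprime to $I$ and $\beta(j)=1$. Hence
\[\sum_Q\frac{y_Q(r_Q-y_Q)}{2r_Q}=1\]
for integers $y_Q$ coprime to $r_Q$, which we may take to satisfy $1\le y_Q\le r_Q/2$. Each term is at least $\frac14$, and no term is an integer. A term with $y_Q\ge3$ is at least $\frac67$, so cannot occur.

A term with $y_Q=2$ equals $1-2/r$ with $r\ge5$ odd. It leaves room for only one further term, of the form $(s-1)/2s=2/r$, and this forces $r=s=5$. Otherwise all $y_Q=1$ and $\sum(1-1/r_Q)=2$, with solutions $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, and $(2,3,6)$. Computing $\eps$ from \eqref{eq:24}, we obtain the types $\Enr_2,\ldots,\Enr_6$.

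\subsection{Fibres with $\eps=1-1/I$}

Here $\beta(j)=2$ whenever $I\nmid j$. For $d\mid I$, averaging $\beta(j)$ over the multiples $j$ of $d$ modulo $I$ gives
\[\sum_Q\frac{r_Q^2-\gcd(r_Q,d)^2}{12r_Q}=2\Big(1-\frac dI\Big).\]
Subtracting this from the case $d=1$, we get $\sum_Q\frac I{r_Q}(\gcd(r_Q,d)^2-1)=24(d-1)$. For a divisor $e>1$ of $I$, M\"obius inversion now yields
\[\nu(e):=\sum_{Q\,:\,e\mid r_Q}\frac I{r_Q}=\frac{24}{e\prod_{p\mid e}(1+1/p)}.\]
These numbers determine the indices $r_Q$. Since $\nu(I)$ is an integer, either $I\le8$ or $I\in\{9,11,12,14,15,16,23\}$. The values $I\le8$ give the types $\Nik_2,\ldots,\Nik_8$. The others are excluded as follows.
\begin{itemize}
\item For $I=9$, the number $\nu(3)-\nu(9)=4$ would be divisible by $3$. For $I=12$ or $16$, the number $\nu(I/2)-\nu(I)=1$ would be even.
\item For $I=11$ the indices are $(11,11)$. Then $\beta(1)=2$ would express $44$ as a sum of two numbers from $\{10,18,24,28,30\}$.
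\item For $I=14$ the indices are $(2,7,14)$, and a suitable $j$ has $\beta(j)\ge\frac{6\cdot8}{28}+\frac37>2$. For $I=15$ they are $(3,5,15)$, and a suitable $j$ has $\beta(j)\ge\frac{7\cdot8}{30}+\frac13>2$.
\item For $I=23$ the basket has one member, so $\beta(1)$ is not an integer.
\end{itemize}

\subsection{Multiplicities}

We allow $\eps=0$ again. Let $n$ be the least common multiple of the $r_Q$, with $n=1$ for an empty basket. Then $nD$ is Cartier, so Theorem \ref{thm:RR} and Lemma \ref{lem:chi} give
\[2n/m=\lfloor n/m\rfloor-\lfloor(a-n)/m\rfloor.\]
Thus $m$ divides $2n$. It is also a multiple of the denominator of $\eps$. For $\Nik_n$, the value $m=2n$ would give $a=2n-2\ge n$ and make the right hand side vanish. This leaves the multiplicities in Table \ref{tab:multiple}.

\subsection{Existence}\label{sec:existence}

Let $S$ be a K3 surface with $2$-form $\omega$, and let $g$ be an automorphism such that either
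\begin{enumerate}
\item[(a)] $g$ has order $n$ and $g^*\omega=\omega$, or
\item[(b)] $g$ has order $2n$, $g^*\omega=-\omega$, and the odd powers of $g$ have no fixed points.
\end{enumerate}
Let $\langle g\rangle$ act faithfully on $\bP^1$ by scaling the coordinate $z$. The singularities of $(S\times\bP^1)/\langle g\rangle$ have types $\frac1r(1,-1,b)$ with $\gcd(b,r)=1$, so it is a relative minimal model over $\bP^1/\langle g\rangle$. In both cases $z^{n-1}dz\wedge\omega$ is invariant. By Lemma \ref{lem:defect}, the fibre over $z=0$ has $(m,\eps)=(n,\frac{n-1}n)$ in case (a) and $(m,\eps)=(2n,\frac{n-1}{2n})$ in case (b).

Automorphisms as in (a) exist for all $n\le8$ \cite{NikAut}. It remains to construct (b) for $n\le6$. Start from a rational elliptic surface $J$ whose Mordell--Weil group is generated by a section $\sigma$ of order $n$ \cite{MirP}.

Suppose that $n$ is odd. Logarithmic transformations of order $2$ on two smooth fibres of $J$ give an Enriques surface. Translation by $\sigma$ acts on it and preserves the bicanonical form, so lifts to a symplectic automorphism of order $n$ of the K3 cover. Let $g$ be the product of this lift with the Enriques involution. The $n$th power of any odd power of $g$ is the Enriques involution, so (b) holds.

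Suppose that $n$ is even. We adapt the base change construction of Enriques involutions in \cite{HS}. Write $J$ as $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x$ with $\sigma=(0,0)$, where $a_i$ is a form of degree $i$ in the base coordinates $s_0,s_1$. The line $y=wx$ meets the cubic in two further points, whose sum is $-\sigma$. They coincide along the reduced plane quartic
\[\Gamma:=\{(w^2+a_1w-a_2)^2+4(a_3w-a_4)=0\}\subset\bP^2[w,s_0,s_1].\]
If $\Gamma$ were a union of lines, then all four halves of $-\sigma$ would be sections, which is false. So $\Gamma$ has a component of degree at least $2$. A general tangent line $w=w(s_0,s_1)$ to this component meets $\Gamma$ transversally in two other points, and these lie over smooth fibres of $J$.

Let $S$ be the double cover of $J$ branched along these two fibres. It is a K3 surface, and the covering involution $\iota$ is antisymplectic. The tangent line defines a section $\sigma'$ of $S$ with $\sigma'+\iota(\sigma')=-\sigma$. Let $g$ be translation by $\sigma'$ followed by $\iota$. Then $g^2$ is translation by $-\sigma$, so $g$ has order $2n$. An odd power of $g$ can only have fixed points on the two ramified fibres. There $g$ is translation by a point whose double has even order $n$, hence by a point of order $2n$. So (b) holds, and Theorem \ref{thm:multiple} is proved.\qed

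\section{Minimal form}\label{sec:minimal}

We now bring in the polarization and prove our main result.

\begin{theorem}\label{thm:main}
Suppose that $\rho\ge13$ or that $\rho\ge\ell(L)+7$. Then every threefold fibred by $L$-polarized K3 surfaces is birational over its base to a threefold in minimal form, which is unique up to isomorphism in codimension $1$. Moreover, every relative minimal model is in minimal form and has no multiple fibres.
\end{theorem}

We first reduce to defects with prime denominator. Suppose that $\eps_P$ has denominator $I>1$ and let $p$ be a prime dividing $I$. Make a base change with ramification index $e=I/p$ at a point $P'$ over $P$. Since $e\mid m$, the normalized pull-back of a relative minimal model is \'etale over it in codimension $1$ near the fibre over $P'$, and so is terminal there. By Lemma \ref{lem:defect}, $\eps_{P'}$ is the fractional part of $e\eps_P$, which has denominator $p$.

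In the next two subsections we therefore assume that $\calX$ is a relative minimal model, fibred by $L$-polarized K3 surfaces, and that $\eps=\eps_P$ has prime denominator $p$. By Table \ref{tab:multiple}, the basket of $X_P$ consists of $k$ points of index $p$. We have $k=8$ for $\Nik_2$, $k=6$ for $\Nik_3$, and $k\le4$ otherwise. Identify $H^2(F,\bZ)$ with $\Lambda$ and put $N:=L^\perp$. Then $L/pL$ and $N/pN$ are orthogonal complements in $\Lambda/p\Lambda$.

\subsection{The polarization modulo $p$}

For an even lattice, $q(x):=\frac12x^2$ defines a quadratic form modulo $2$. A vector is \emph{singular} if $q$ vanishes on it, and a subspace is \emph{totally singular} if all of its vectors are. Set
\[V:=\{\text{vectors of even weight in }\bF_2^8\}/\langle(1,\ldots,1)\rangle,\]
where the weight is the number of non-zero coordinates, and give $V$ the quadratic form $q=\frac12(\text{weight})$. It has $35$ non-zero singular vectors, so is a sum of three hyperbolic planes. The space $\Lambda/2\Lambda$ is a sum of eleven.

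Choose a homomorphism lifting classes in $L$ to Weil divisors on $\calX$. Put $y(A):=(b_Q\alpha_Q(A))_Q\in\bF_p^k$ and $v:=y(aD)=(b_Q)_Q$. We give $\bF_p^k$ the standard dot product.

\begin{proposition}\label{prop:modp}
We have $v\cdot v=0$, and $y$ induces a linear map $\theta\colon L/pL\to v^\perp/\langle v\rangle$. For odd $p$ it preserves the bilinear forms up to a non-zero scalar. For $p=2$ its target is $V$ and it preserves the quadratic forms. In particular, the bilinear form on $L/pL$ has rank at most $k-2$.
\end{proposition}
\begin{proof}
The left hand side of \eqref{eq:key} is an integer. For $p=2$ this says that
\[A^2\cdot F+\text{weight}(y(A))\equiv0\pmod 4,\]
which is the claim. For odd $p$, multiplying \eqref{eq:key} by $2p$ gives $p\eps\,A^2\cdot F\equiv y(A)\cdot y(A)\pmod p$. Applying this also to $aD$ and $A+aD$ shows that $v\cdot v=y(A)\cdot v=0$.
\end{proof}

For a line bundle preserved by a Nikulin involution, the congruence modulo $4$ is familiar from \cite{vGS}. We will use it in the following form.

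\begin{lemma}\label{lem:singular}
If there is a linear map $L/2L\to V$ that preserves the quadratic forms, then $N/2N$ contains a totally singular subspace of dimension $8$.
\end{lemma}
\begin{proof}
The graph of the map is totally singular in $\Lambda/2\Lambda\oplus V$, so lies in a totally singular subspace of dimension $14$. This subspace meets $\Lambda/2\Lambda$ in dimension at least $8$, and the intersection is orthogonal to $L/2L$.
\end{proof}

\subsection{Monodromy}

Let $T\in\mathrm O(\Lambda)$ be the monodromy around $P$. It is quasi-unipotent and fixes $L$. Since $(1-T)\Lambda\subset N$ and $\Lambda$ projects onto $N^*$, we have
\begin{equation}\label{eq:disc}(1-T)N^*\subset N.\end{equation}

\begin{lemma}\label{lem:trace}
Let $X_P$ have type $\Nik_p$. Suppose that each non-Gorenstein point on $X_P$ contributes one member to the basket, or that $p=2$ and each contributes at most two. Then $2+\tr T\le k$.
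\end{lemma}
\begin{proof}
By Theorem \ref{thm:acampo}, only points that lie on local sections of $\pi$ contribute to the Lefschetz number $2+\tr T$. At a Gorenstein point $D$ is Cartier, so $t$ is locally a $p$th power and there is no section. It therefore suffices to bound the local Lefschetz number $\lambda_\xi$ at a non-Gorenstein point $\xi$ on a section by the size of its basket.

The index one cover at $\xi$ is the normalization of the base change $t=z^p$. The section lifts to an equivariant arc with parameter $z$, so we may take $z$ as one of the coordinates in Theorem \ref{thm:terminal}. The Milnor fibre of $t$ at $\xi$ is then the slice $\{z=\eta\}$ of the cover, for small $\eta\neq0$. If the basket of $\xi$ has one member, then this slice is a ball and $\lambda_\xi=1$.

Now let $p=2$ and let the basket of $\xi$ have two members. After completing the square in $u$, the cover has equation $u^2+\psi(x,y,z)=0$, where $\psi$ is even and has non-zero quadratic part $\psi_2$.

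\emph{Case 1: $\psi_2(x,y,0)\ne0$.} After a linear change in $x,y$, we can complete the square again to obtain $u^2+x^2=h(y,z)$. The Milnor fibre is a $\bC^*$-fibration over a disc in the $y$-line, with nodal fibres over the finite set $\Sigma$ of zeros of $h(\,\cdot\,,\eta)$. If $\Sigma$ is empty, then it is homotopic to a circle and $\lambda_\xi\le2$. Otherwise its only reduced homology is $H_2\cong\widetilde H_0(\Sigma)\otimes H_1(\bC^*)$. The monodromy is transport from $z=\eta$ to $z=-\eta$, followed by the covering involution. It permutes $\Sigma$, and it acts as $-1$ on $H_1(\bC^*)$ because the involution exchanges $u+ix$ and $u-ix$. If it fixes $f$ points of $\Sigma$, then $\lambda_\xi=1-(f-1)\le2$.

\emph{Case 2: $\psi_2=z\,l(x,y,z)$ with $l\ne0$ linear.} Every section through $\xi$ has the form $(x,y,u)=(zx',zy',tu')$, with $x',y',u'$ holomorphic in $t$. It therefore lifts to the $t$-chart of the blow-up of $\calX$ in the ideal $(xz,yz,u,t)$. This chart has equation $l(x',y',1)+t(\cdots)=0$. It is smooth over the base along $t=0$, and its central fibre, which lies over $\xi$, is empty or isomorphic to $\bC^2$. Choose a log resolution of the blow-up that is an isomorphism along this central fibre. Then Theorem \ref{thm:acampo} gives $\lambda_\xi\in\{0,1\}$.
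\end{proof}

\begin{lemma}\label{lem:eigen}
If $X_P$ has type $\Nik_2$, then at least two eigenvalues of $T|_N$, counted with multiplicity, are different from $-1$.
\end{lemma}
\begin{proof}
The semisimple part of $T$ acts with mutually inverse eigenvalues on the two one-dimensional pieces $\mathrm{Gr}^2$ and $\mathrm{Gr}^0$ of the limit Hodge filtration on $N\otimes\bC$. Suppose that these eigenvalues are $-1$. By Schmid's norm estimates \cite[Section 6]{Sch}, there is then a holomorphic family of $2$-forms $\omega_t$ over the punctured disc with $\|\omega_t\|^2\asymp|t|^{-1}|\log|t||^d$ for some $d\ge0$.

On a terminal threefold, a $3$-form is regular exactly when it is locally square integrable. The form $\omega_t\wedge dt$ is square integrable and $t^{-1}\omega_t\wedge dt$ is not, so we may take $\Omega=\omega_t\wedge dt$. Since $\eps=\frac12$, the form $\Omega/z$ is regular on the terminal double cover $t=z^2$. But $\int|t|^{-2}|\log|t||^d\,|dt\wedge d\bar t|$ diverges, a contradiction.
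\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:defect} and Theorem \ref{thm:multiple}, it suffices to show that a relative minimal model has no multiple fibres.

Near a fibre of type $\Enr_1$ all Weil divisors are Cartier, so $\chi(A+D)-\chi(A)=\frac14A^2\cdot F+1$. Hence $L/2L$ is totally singular. This forces $\rho\le11$ and $\ell(L)=\rho$, contrary to hypothesis.

Every other multiple fibre has $\eps>0$, so we may assume that $\eps$ has prime denominator $p$. Proposition \ref{prop:modp} gives $\rho-\ell(L)\le k-2\le6$, so we must have $\rho\ge13$. The radical of $L/pL$ lies in $N/pN$, which has dimension $22-\rho$. Therefore
\begin{equation}\label{eq:ranks}4\le2\rho-22\le(\text{rank of the form on }L/pL)\le k-2,\end{equation}
and $X_P$ has type $\Nik_3$ or $\Nik_2$.

\subsubsection{Type $\Nik_3$}

Equality holds throughout \eqref{eq:ranks}. So $\theta$ is surjective, and the form vanishes on $N/3N$.

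Suppose that two members $Q,Q'$ of the basket came from the same point of $\calX$. Then $\alpha_Q(A)=\alpha_{Q'}(A)$ for every Weil divisor $A$. But $v^\perp$ contains a vector that vanishes at $Q'$ and not at $Q$, which contradicts the surjectivity of $\theta$. Hence Lemma \ref{lem:trace} applies, and $\tr T\le4$.

On the other hand $N\subset3N^*$, so $T\equiv1\pmod3$ on $N^*$ by \eqref{eq:disc}. A root of unity congruent to $1$ modulo $3$ equals $1$. Thus $\tr T=22$, a contradiction.

\subsubsection{Type $\Nik_2$}

\emph{Step 1: the singular points.} Let $k_1,\ldots,k_c$ be the sizes of the baskets of the non-Gorenstein points on $X_P$, so that $\sum k_i=8$. They divide the coordinates of $\bF_2^8$ into $c$ blocks. The image of $\theta$ lies in the subspace $V'\subset V$ of vectors that are constant on each block. This subspace has dimension $c-2$ if some $k_i$ is odd, and dimension at most $3$ otherwise. The kernel $Z$ of $\theta$ is totally singular and orthogonal to $L/2L$. So $\dim Z\le22-\rho$ and $\dim V'\ge2\rho-22\ge4$, which gives $c\ge6$.

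Suppose that $c=6$. Then $\rho=13$, $\dim Z=9$, and $L/2L=Z^\perp$. So $V'\cong Z^\perp/Z$ is a sum of two hyperbolic planes: it is non-degenerate and has nine non-zero singular vectors. If the $k_i$ are $(2,2,1,1,1,1)$, however, then the indicator vector of the first block is in the radical of $V'$. If they are $(3,1,1,1,1,1)$, then $V'$ is the space of even weight vectors in $\bF_2^5$, which has five non-zero singular vectors. Hence $c\ge7$ and all $k_i\le2$. By Lemma \ref{lem:trace}, $\tr T\le6$.

\emph{Step 2: the characteristic polynomial.} Write the characteristic polynomial of $T|_N$ as a product $\prod\Phi_d^{e_d}$ of cyclotomic polynomials. With $\varphi$ and $\mu$ the Euler and M\"obius functions,
\[\sum_de_d\big(\varphi(d)+\mu(d)\big)=\rank N+\tr(T|_N)\le(22-\rho)+(6-\rho)\le2.\]
The coefficient $\varphi(d)+\mu(d)$ equals $2,0,1,2$ for $d=1,2,3,4$, and is at least $3$ for $d\ge5$. By Lemma \ref{lem:eigen}, it follows that $\rho=13$ and that the polynomial is $\Phi_2^7\Phi_3$, $\Phi_2^5\Phi_3^2$, or $\Phi_2^7\Phi_4$. By \eqref{eq:disc}, $\det N$ divides its value at $1$, which is $2^7\cdot3$, $2^5\cdot9$, or $2^8$ respectively.

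\emph{Step 3: the signature.} Now $N$ has rank $9$. By Lemma \ref{lem:singular}, it has a sublattice of index $2$ of the form $N'(2)$, with $N'$ even. Thus $\det N=2^7\det N'$. An even lattice of odd rank has even determinant, so Step 2 leaves only $|\det N'|=2$. By Milgram's formula, an even lattice of determinant $\pm2$ has signature congruent to $\pm1$ modulo $8$. But $N'$ has signature $2-7=-5$. This contradiction completes the proof.\qed

\section{Lattices of small rank}\label{sec:sharp}

\subsection{Fibrations without a minimal form}

Let $g\in\mathrm O(\Lambda)$ be induced by a symplectic automorphism of prime order $p$. Its invariant lattice $\Lambda^g$ has three positive directions, and the orthogonal complement $\Lambda_g$ is non-zero and contains no roots \cite{NikAut}. For a \emph{Nikulin involution}, that is, for $p=2$, we have $\Lambda_g\cong E_8(2)$ and $\Lambda^g\cong H^{\oplus3}\oplus E_8(2)$; see \cite{vGS}.

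\begin{proposition}\label{prop:counter}
If $L$ embeds primitively into $\Lambda^g$, then some threefold fibred non-isotrivially by $L$-polarized K3 surfaces has no minimal form.
\end{proposition}
\begin{proof}
The lattice $L^\perp\cap\Lambda^g$ has two positive directions. Choose a period $\omega$ in its complexification that is orthogonal to none of its non-zero vectors. Any vector of $\Lambda$ orthogonal to both $L$ and $\omega$ lies in $\Lambda_g$, so is not a root. We can therefore choose $h\in L$ with $h^2>0$ that is orthogonal to no root in $\omega^\perp$. By surjectivity of the period map, there is a marked K3 surface $S$ with period $\omega$ on which $h$ is ample.

Let $\calM$ be the moduli space of K3 surfaces with $L$ in their N\'eron--Severi lattice, with $h$ ample, and with a level $3$ structure. It is smooth and quasi-projective, and carries a universal projective family. By the Torelli theorem $g$ acts on this family. It fixes the point $o=[S]$ and acts symplectically on $S$. Its action on $T_o\calM\supset\Lambda_g\otimes\bC$ is non-trivial.

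Choose regular functions $x_1,\ldots,x_d$ that are eigenvectors for $g$ and form local coordinates centred at $o$, with $x_1$ not invariant. Choose $e_i\ge1$ so that $x_i/x_1^{e_i}$ is invariant. The curves $\{x_i=c_ix_1^{e_i}:i\ge2\}$ are $g$-stable and smooth at $o$, and their branches at $o$ sweep out an open set. So, for very general $c_i$, the component through $o$ lies in no Noether--Lefschetz divisor.

Restrict the universal family to this component, divide by $g$, compactify, and resolve. The result is fibred non-isotrivially by $L$-polarized K3 surfaces. As in Section \ref{sec:existence}, the quotient is terminal near the fibre over $o$ and has defect $(p-1)/p$ there. So it has no minimal form, by Lemma \ref{lem:defect}.
\end{proof}

The rank $12$ lattice $H\oplus E_8(2)\oplus A_1^{\oplus2}$ embeds primitively into $H^{\oplus3}\oplus E_8(2)$. Together with its primitive sublattices, it gives counterexamples in every rank $\rho\le12$. So the bound $13$ in Theorem \ref{thm:main} is optimal.

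\subsection{A criterion in terms of Nikulin involutions}

\begin{theorem}\label{thm:criterion}
Suppose that $L^*/L$ is cyclic or $2$-elementary, or that $\rho\le5$. Then the following are equivalent, and they always hold if $\rho\le5$.
\begin{enumerate}
\item Some threefold fibred by $L$-polarized K3 surfaces has no minimal form.
\item $\rho\le12$, and some linear map $L/2L\to V$ preserves the quadratic forms.
\item $L$ embeds primitively into $K:=H^{\oplus3}\oplus E_8(2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:counter} shows that (3) implies (1). If $\rho\le5$ then (2) holds: dividing $L/2L$ by the singular vectors in its radical leaves a non-singular quadratic space of dimension at most $5$, and all such spaces embed into $V$. If $\rho\ge6$, then the form on $L/pL$ has rank at least $5$ for every odd prime $p$. So (1) implies (2), by Theorem \ref{thm:main} and Proposition \ref{prop:modp}.

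Now assume (2). Fix a primitive embedding $L\subset\Lambda$ with orthogonal complement $N$. A subscript $p$ denotes the tensor product with $\bZ_p$. Recall that $E_8(2)_p\cong H(2)_p^{\oplus4}$ for all $p$.

\emph{Step 1: each $N_p$ contains $H(2)_p^{\oplus4}$.} If $L^*/L$ is cyclic, then (2) gives $\rho\le7$. In this case, and also if $\rho\le5$, the lattice $N_p$ has an even unimodular summand of rank at least $12$. So it contains $H_p^{\oplus4}\supset H(2)_p^{\oplus4}$.

If $L^*/L$ is $2$-elementary, take the preimage in $N$ of a maximal isotropic subspace for the bilinear form on $N/2N$. Its inner products are even and its determinant is $\pm2^{22-\rho}$. So it has the form $N''(2)$, with $N''$ unimodular of signature $(2,20-\rho)$. As $\rho\le12$, the classification of indefinite unimodular lattices shows that $N''$ contains $E_8$.

\emph{Step 2: this copy may be chosen primitive.} For odd $p$ it is unimodular, so there is nothing to prove. For $p=2$ its saturation is an even overlattice of $H(2)_2^{\oplus4}$, and is therefore of the form $H_2^{\oplus j}\oplus R$ with $R\cong H(2)_2^{\oplus(4-j)}$. Write $N_2=H_2^{\oplus j}\oplus N'$ with $R\subset N'$, and let $e_i,f_i$ be the standard basis of $H_2^{\oplus j}$.

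By Lemma \ref{lem:singular}, the maximal totally singular subspaces of $N'/2N'$ have dimension at least $8-j$. So there are $x_1,\ldots,x_j\in N'$ that span, together with $R$, a totally singular subspace of dimension $8-j$ modulo $2$. Since $R(\frac12)$ is unimodular, we may take the $x_i$ orthogonal to $R$. Choose $c_{il}\in\bZ_2$ with $c_{il}+c_{li}=\frac12x_i\cdot x_l$. Then $R$, the $e_i$, and the vectors $x_i+2f_i-\sum_lc_{il}e_l$ span a primitive copy of $H(2)_2^{\oplus4}$.

\emph{Step 3: globalization.} Witt's extension theorem holds for primitive sublattices of an even unimodular $\bZ_p$-lattice \cite[Section 4]{Kne}. So the orthogonal complement of our copy in $\Lambda_p$ is isometric to $K_p$, and it contains $L_p$ primitively. As $\rho\le12$, we can also embed $L\otimes\bR$ into $K\otimes\bR$. The Hasse--Minkowski theorem then embeds $L\otimes\bQ$ into $K\otimes\bQ$. Modifying $K$ at finitely many primes, we find a lattice in its genus that contains $L$ primitively. This genus has only one class, because $K$ is indefinite and $\rank K\ge\ell(K)+2$ \cite[Corollary 1.13.3]{NikLat}.
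\end{proof}

The $2$-elementary lattice $H\oplus D_4^{\oplus2}$ satisfies (2) and has $\rho=\ell(L)+6$. So the second bound in Theorem \ref{thm:main} is also optimal. In the other direction, $H\oplus A_4$ reduces modulo $2$ to the non-split space of dimension $6$, so fails (2). Thus $6$ is the least rank of a lattice for which minimal forms always exist.

\begin{remark}\label{rem:open}
Involutions do not account for all lattices. The lattice $H\oplus A_2^{\oplus2}\oplus\langle-6\rangle^{\oplus2}$ fails (2), but it satisfies (1), since it embeds primitively into the invariant lattice $H\oplus H(3)^{\oplus2}\oplus A_2^{\oplus2}$ of a symplectic automorphism of order $3$ \cite{GS}. We expect that the converse of Proposition \ref{prop:counter}, with $g$ allowed to have any prime order, holds for every $L$. Our results leave this open only when $6\le\rho\le\min(12,\ell(L)+6)$ and $L^*/L$ is neither cyclic nor $2$-elementary.
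\end{remark}

\appendix

\section{Prior results on terminal threefolds and monodromy}\label{appendix}

We state here the three results from the literature on which the computations of Sections \ref{sec:multiple} and \ref{sec:minimal} rest.

\begin{theorem}\label{thm:terminal}\textup{\cite{Mori}, \cite[Section 6]{Reid}, \cite[Corollary 5.2]{Kaw}}
Let $\xi\in\calX$ be a terminal threefold point of index $n$. It has a basket, which is a finite collection of cyclic quotient singularities $Q$ of types $\frac1{r_Q}(1,-1,b_Q)$, with $r_Q\ge2$ and $\gcd(b_Q,r_Q)=1$. The least common multiple of the $r_Q$ is $n$. Moreover:
\begin{enumerate}
\item Every $\bQ$-Cartier Weil divisor is linearly equivalent near $\xi$ to a multiple of $K_{\calX}$.
\item If $n$ is prime and the basket has one member, then the index one cover is smooth.
\item If $n=2$ and the basket has two members, then $\xi$ is analytically the quotient of a hypersurface $\{\phi=0\}\subset\bC^4$ by $(x,y,z,u)\mapsto(-x,-y,-z,u)$. Here $\phi$ is invariant, and both $\phi(0,0,0,u)$ and $\phi(x,y,z,0)$ vanish to order exactly $2$.
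\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:RR}\textup{\cite[Theorem 10.2]{Reid}}
Let $A$ be a $\bQ$-Cartier Weil divisor on a projective terminal threefold $\calX$. For $Q$ in the basket of $\xi$, choose $\alpha_Q=\alpha_Q(A)\ge0$ with $A\sim\alpha_QK_{\calX}$ near $\xi$. Put $\beta_Q(j):=y(r_Q-y)/2r_Q$, where $y$ is the least non-negative residue of $b_Qj$ modulo $r_Q$. Then
\begin{align*}
\chi(A)={}&\chi(0)+\tfrac1{12}A(A-K_{\calX})(2A-K_{\calX})+\tfrac1{12}A\cdot c_2\\
&+\sum_Q\Big(-\alpha_Q\frac{r_Q^2-1}{12r_Q}+\sum_{j=0}^{\alpha_Q-1}\beta_Q(j)\Big).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:acampo}\textup{\cite{AC}}
Let $t$ be a map from a normal complex space to a disc that is smooth away from $t=0$. Take a log resolution of the central fibre, and let $E^\circ$ be the set of points of the new central fibre at which $t$ is smooth; these are the points that lie on local sections. The Lefschetz number of the monodromy on the Milnor fibre at a point $\xi$ is the Euler characteristic of the part of $E^\circ$ lying over $\xi$. If $t$ is proper, then the Lefschetz number of the monodromy on a nearby fibre is the Euler characteristic of $E^\circ$.
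\end{theorem}

\begin{thebibliography}{DHNT20}

\bibitem[A'C75]{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975).

\bibitem[BC26]{BC} D. Burek and S. Cynk, \emph{Crepant resolutions of fiber products and Kummer fibrations of rational elliptic surfaces with non-reduced fibers}, arXiv:2609.12522.

\bibitem[Che17]{Chen} H.-K. Chen, \emph{Threefolds of Kodaira dimension one}, arXiv:1710.11224.

\bibitem[CM94]{CM} B. Crauder and D. R. Morrison, \emph{Minimal models and degenerations of surfaces with Kodaira number zero}, Trans. Amer. Math. Soc. \textbf{343} (1994).

\bibitem[DHNT20]{DHNT} C. F. Doran, A. Harder, A. Y. Novoseltsev, and A. Thompson, \emph{Calabi-Yau threefolds fibred by high rank lattice polarized K3 surfaces}, Math. Z. \textbf{294} (2020).

\bibitem[GS07]{GS} A. Garbagnati and A. Sarti, \emph{Symplectic automorphisms of prime order on K3 surfaces}, J. Algebra \textbf{318} (2007).

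\bibitem[HS11]{HS} K. Hulek and M. Sch\"utt, \emph{Enriques surfaces and Jacobian elliptic K3 surfaces}, Math. Z. \textbf{268} (2011).

\bibitem[Kaw88]{Kaw} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988).

\bibitem[Kaw15]{Kwk} M. Kawakita, \emph{The index of a threefold canonical singularity}, Amer. J. Math. \textbf{137} (2015).

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kne02]{Kne} M. Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[Kol86]{Kol} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem[KT21]{KT} R. Kooistra and A. Thompson, \emph{Threefolds fibred by mirror sextic double planes}, Canad. J. Math. \textbf{73} (2021), 1305--1346; arXiv:1909.00768.

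\bibitem[Kul77]{Kul} V. S. Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Math. USSR Izv. \textbf{11} (1977).

\bibitem[Mor85]{Mori} S. Mori, \emph{On $3$-dimensional terminal singularities}, Nagoya Math. J. \textbf{98} (1985).

\bibitem[MP86]{MirP} R. Miranda and U. Persson, \emph{On extremal rational elliptic surfaces}, Math. Z. \textbf{193} (1986).

\bibitem[MP09]{MP} S. Mori and Yu. Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc. Steklov Inst. Math. \textbf{264} (2009).

\bibitem[Muk88]{Muk} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988).

\bibitem[Nik80a]{NikAut} V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. \textbf{38} (1980).

\bibitem[Nik80b]{NikLat} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

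\bibitem[PP81]{PP} U. Persson and H. Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. \textbf{113} (1981).

\bibitem[Rei87]{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987.

\bibitem[Sch73]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[vGS07]{vGS} B. van Geemen and A. Sarti, \emph{Nikulin involutions on K3 surfaces}, Math. Z. \textbf{255} (2007).

\end{thebibliography}

\end{document}
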